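\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{hall}{Hall's criterion}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}

\title{Kahn's flow conjecture without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a proof, under a page long, of Kahn's flow conjecture for all
real-valued increasing antipodal functions, a theorem of Keevash. We
orthonormalise monomials in decreasing order of the function's values and
apply Bessel's inequality once. No eigenvalues, singular values or min--max
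principle are used. The same argument gives a version without antipodality,
which contains the sharp correlation inequality of Chang, Liu and Liu.
\end{abstract}

\section{Introduction}

Let $\Omega=2^{[n]}$ carry the uniform measure and the inner product
$\langle u,v\rangle=\E[uv]$. For $x\in\Omega$ write $\ov x=[n]\setminus x$,
and let $x_i$ be $1$ if $i\in x$ and $0$ otherwise. The characters
$\chi_S(x)=(-1)^{|S\cap x|}$ form an orthonormal basis and satisfy
$\chi_R\chi_S=\chi_{R\sd S}$. Put $\wh u(S)=\langle u,\chi_S\rangle$ and
$u_+=\max(u,0)$. A function $h:\Omega\to\R$ is \emph{increasing} if
$h(x)\le h(y)$ whenever $x\subseteq y$, and \emph{antipodal} if
$h(\ov x)=-h(x)$ for all $x$.

For $p,q:\Omega\to\R_{\ge0}$, we say that $p$ \emph{flows upward to} $q$ if
there are $\beta(x,y)\ge0$, zero unless $x\subseteq y$, with
$\sum_y\beta(x,y)=p(x)$ and $\sum_x\beta(x,y)=q(y)$.

Given $h:\Omega\to\R$, choose for each nonempty $T\subseteq[n]$ any numbers
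$\lambda_T(i)\ge0$, $i\in T$, with $\sum_{i\in T}\lambda_T(i)=\wh h(T)^2$.
Put
\[
 \lambda_i=\sum_{T\ni i}\lambda_T(i),\qquad L(x)=\sum_{i\in x}\lambda_i .
\]

\begin{theorem}[Kahn's flow conjecture; Keevash \cite{Kee}]\label{thm:main}
If $h:\Omega\to\R$ is increasing and antipodal, then for every such choice
$L$ flows upward to $h_+^2$.
\end{theorem}

This is Conjecture~3.6 of \cite{FKKK}. Its $\{\pm1\}$-valued case already
implies the conjectures of Kleitman \cite{Kle} and Chv\'atal \cite{Chv} on
intersecting families.

\paragraph{Previous proofs.}
Chang, Liu and Liu \cite{CLL} proved the $\{\pm1\}$-valued case through a
correlation inequality. Keevash \cite{Kee} then proved the full theorem, and
his is the only written proof of it that we know. He reduces it to a weighted
correlation inequality, extends $\{h>0\}$ to a maximal intersecting family,
and factorises a matrix indexed by even and odd sets. He then expresses the
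deficit in the inequality through a block of this matrix, and bounds the
singular values of that block by the max--min formula.

The simplest known proof of the $\{\pm1\}$-valued case is due to Ellis, Filmus
and Friedgut \cite{EFF}. For a downset $\cD$ they estimate the sum of squares
of the entries of
\[
 H=\bigl(\wh h(R\sd S)\bigr)_{R,S\in\cD}
\]
from above by counting, and from below by exhibiting eigenvectors with
eigenvalues $\pm1$. They remark, without giving details, that their technique
also simplifies Keevash's proof. For real-valued $h$ the eigenvector step needs
a replacement, because the values of $h$ need not be eigenvalues of $H$. The
replacement used in \cite{Kee} is a min--max comparison along a chain of
subspaces.

\paragraph{What is new.}
We show that no information about the spectrum is needed. If the monomials are
orthonormalised \emph{in decreasing order of $h$}, the $k$th function $u_k$
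vanishes wherever $h$ is below the $k$th value on the list. So the average
$\E[hu_k^2]$ is at least that value, and these averages are simply coefficients
of $H$ along an orthonormal system. This removes all the steps of Keevash's
proof listed above. It also removes the eigenvector computation, trace identity
and spectral theorem used in \cite{EFF}. Real values cost nothing beyond sorting
a list. The same proof gives Theorem~\ref{thm:general}, which drops antipodality
and which we believe is new.

The other ingredients come from the earlier proofs. The sum of squares, the
monomials, Gram--Schmidt and Bessel's inequality all appear in \cite{CLL}, where
the test functions are exact eigenvectors and their order plays no role.
Sorting the monomials by $h$ is from \cite[Section~6]{Kee}. Step~(c) below is
the count of \cite{EFF}, written with weights.

Like the earlier proofs, we use the classical weighted form of Hall's theorem
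(see \cite{Gale} or \cite[Section~3]{FKKK}). A proof is in the appendix. Write
$p(\cB)=\sum_{x\in\cB}p(x)$, and let $\cB^\downarrow$ be the family of all
subsets of members of $\cB$.

\begin{hall}
Let $p,q:\Omega\to\R_{\ge0}$ have the same mean. If
$q(\cB)\le p(\cB^\downarrow)$ for every $\cB\subseteq\{q>0\}$, then $p$ flows
upward to $q$.
\end{hall}

\section{Proof of Theorem \ref{thm:main}}

Antipodality and Parseval's identity give $\wh h(\emptyset)=0$ and
$\E L=\frac12\sum_T\wh h(T)^2=\frac12\E h^2=\E h_+^2$.
Let $A_1,\dots,A_m$ be distinct sets on which $h$ is positive, numbered so that
\[
 h(A_1)\ge\dots\ge h(A_m)>0,
\]
and let $\cD$ be the family of all their subsets. By Hall's criterion, it is
enough to find functions $u_1,\dots,u_{2m}$ for which
\[
 2\sum_{k=1}^m h(A_k)^2
 \ \overset{\text{(a)}}{\le}\ \sum_{k=1}^{2m}\bigl(\E[hu_k^2]\bigr)^2
 \ \overset{\text{(b)}}{\le}\ \sum_{R,S\in\cD}\wh h(R\sd S)^2
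 \ \overset{\text{(c)}}{\le}\ 2\sum_{S\in\cD}L(S).
\]

\paragraph{(a) Orthonormalise in order.}
The monomials
\[
 M_k(x)=\prod_{i\in A_k}x_i=\prod_{i\in A_k}\frac{1-\chi_{\{i\}}(x)}2
\]
lie in $V=\operatorname{span}\{\chi_S:S\in\cD\}$. They are linearly independent,
since a nontrivial combination is nonzero at an inclusion-minimal $A_k$ among
those with nonzero coefficient. Gram--Schmidt gives orthonormal
$u_1,\dots,u_m\in V$ with $u_k\in\operatorname{span}\{M_1,\dots,M_k\}$.
If $u_k(x)\ne0$, then $x\supseteq A_j$ for some $j\le k$, so
$h(x)\ge h(A_j)\ge h(A_k)$. As $\E u_k^2=1$, it follows that
\begin{equation}\label{eq:avg}
 \E[hu_k^2]\ge h(A_k)>0\qquad(1\le k\le m).
\end{equation}
Put $u_{m+k}(x)=u_k(\ov x)$. Antipodality gives
$\E[hu_{m+k}^2]=-\E[hu_k^2]$, which proves (a).

\paragraph{(b) Apply Bessel's inequality.}
The reflection $x\mapsto\ov x$ preserves inner products, and it preserves $V$
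because $\chi_S(\ov x)=(-1)^{|S|}\chi_S(x)$. The functions $u_1,\dots,u_m$ are
supported on $\{h>0\}$ and their reflections on $\{h<0\}$. Hence
$u_1,\dots,u_{2m}$ are orthonormal and lie in $V$. In $\R^{\cD\times\cD}$, with
the usual dot product, consider the vectors
\[
 U_k(R,S)=\wh u_k(R)\,\wh u_k(S),\qquad H(R,S)=\wh h(R\sd S).
\]
The $U_k$ are orthonormal, since $U_j\cdot U_k=\langle u_j,u_k\rangle^2$.
Also $H\cdot U_k=\E[hu_k^2]$, since
$u_k^2=\sum_{R,S\in\cD}U_k(R,S)\chi_{R\sd S}$. So (b) is Bessel's inequality
$\sum_k(H\cdot U_k)^2\le H\cdot H$.

\paragraph{(c) Count.}
The terms with $R=S$ vanish. Write each other term as
$\sum_{i\in R\sd S}\lambda_{R\sd S}(i)$. Each such $i$ lies in exactly one of
$R$ and $S$, so by symmetry
\begin{equation}\label{eq:count}
 \sum_{\substack{R,S\in\cD\\ R\ne S}}\wh h(R\sd S)^2
 =2\sum_{S\in\cD}\,\sum_{i\in S}\,
   \sum_{\substack{R\in\cD\\ i\notin R}}\lambda_{R\sd S}(i)
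 \le2\sum_{S\in\cD}\,\sum_{i\in S}\lambda_i
 =2\sum_{S\in\cD}L(S).
\end{equation}
The inequality holds because the sets $R\sd S$ in the innermost sum are
distinct and contain $i$. This proves (c) and the theorem. \qed

\section{Dropping antipodality}

This section is not needed for Theorem~\ref{thm:main}. For any increasing $h$,
the function $h^*(x)=-h(\ov x)$ is also increasing, and $h$ is antipodal
exactly when $h^*=h$.

\begin{theorem}\label{thm:general}
For every increasing $h:\Omega\to\R$ and every choice of the $\lambda_T(i)$,
the function $p=\wh h(\emptyset)^2+2L$ flows upward to $q=h_+^2+(h^*_+)^2$.
\end{theorem}

\begin{proof}
Both functions have mean $\E h^2$. Fix $\cB\subseteq\Omega$, and let
$\cD=\cB^\downarrow$ and $V=\operatorname{span}\{\chi_S:S\in\cD\}$. The
construction leading to \eqref{eq:avg} used only monotonicity. Apply it to $h$
and the members of $\cB$ on which $h>0$, obtaining functions $u_k$. Apply it
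also to $h^*$ and the members of $\cB$ on which $h^*>0$, obtaining functions
$v_j$, and put $w_j(x)=v_j(\ov x)$.

The $u_k$ are supported on $\{h>0\}$ and the $w_j$ on $\{h<0\}$, so together
they form an orthonormal system in $V$. Moreover
$\E[hw_j^2]=-\E[h^*v_j^2]$. Now \eqref{eq:avg}, Bessel's inequality as in (b),
and \eqref{eq:count} give
\[
 q(\cB)\le\sum_k\bigl(\E[hu_k^2]\bigr)^2+\sum_j\bigl(\E[hw_j^2]\bigr)^2
 \le\sum_{R,S\in\cD}\wh h(R\sd S)^2
 \le\wh h(\emptyset)^2|\cD|+2L(\cD)=p(\cD).
\]
Hall's criterion completes the proof.
\end{proof}

Theorem~\ref{thm:general} contains the sharp correlation inequality
\cite[Theorem~1.2]{CLL}. Let $f,g:\Omega\to\{0,1\}$ be increasing. Put
$g^\dagger(x)=1-g(\ov x)$ and
$\Inf_i[f]=\mathbb P\bigl(f(x)\ne f(x\sd\{i\})\bigr)=4\Cov(f,x_i)$, and let
\[
 a=\Cov(f,g),\qquad b=\Cov(f,g^\dagger),\qquad
 W=\sum_{T\ne\emptyset}\wh g(T)^2\max_{i\in T}\Inf_i[f].
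\]
Take $h=g-t$ with $0\le t\le1$, so that $q=(1-t)^2g+t^2g^\dagger$. Concentrate
each $\lambda_T$ on an element of $T$ with the largest $\Inf_i[f]$. Since $p$
flows upward to $q$ and $f$ is increasing,
\[
 W/2=\Cov(f,p)\le\Cov(f,q)=(1-t)^2a+t^2b .
\]
Taking $t=0$ and $t=1$ shows that $a,b\ge0$, and that $W=0$ if $a+b=0$.
Otherwise $t=a/(a+b)$ gives $W\le 2ab/(a+b)$, which is their inequality.

\section*{Appendix: proof of Hall's criterion}

This standard argument is included only for completeness. The arrays
$\beta\ge0$ supported on pairs $x\subseteq y$ and satisfying
$\sum_x\beta(x,y)=q(y)$ for all $y$ form a nonempty compact set. Choose one that
minimises $\sum_xe(x)^2$, where $e(x)=\sum_y\beta(x,y)-p(x)$. Since
$\sum_xe(x)=0$, we are done unless $\cX=\{e>0\}$ is nonempty.

In that case let $\cB$ consist of those $y$ with $\beta(x,y)>0$ for some
$x\in\cX$, so that $\cB\subseteq\{q>0\}$. For such $x$ and $y$, every
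$x'\subseteq y$ lies in $\cX$. Otherwise $e(x')\le0<e(x)$, and moving a little
weight from $\beta(x,y)$ to $\beta(x',y)$ would decrease the sum of squares.
Thus $\cB^\downarrow\subseteq\cX$, and
\[
 q(\cB)\ge\sum_{x\in\cX}\sum_y\beta(x,y)>p(\cX)\ge p(\cB^\downarrow),
\]
contrary to the hypothesis. \qed

\end{document}
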